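\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\mA}{\mathcal A}
\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\rB}{\mathrm B}
\newcommand{\rP}{\mathrm P}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\bfm}{\mathbf m}
\newcommand{\eps}{\varepsilon}
\newcommand{\vi}{\varphi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
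\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Sharp asymptotics of the emptiness formation probability in the
anisotropic XY chain with an impurity out of equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the nonequilibrium steady state of the XY chain with anisotropy
$\gamma$, magnetic field $\lambda$, and an arbitrary local quadratic impurity. For all
parameters, we determine the exact decay rate $\Gamma$ of the emptiness formation
probability of a string of length $n$. Off the curve $|\lambda|=1-\gamma^2$, we prove
the full asymptotics $Cn^\alpha\e^{-\Gamma n}$ with an explicit exponent $\alpha$ and
$C>0$, where $C$ may depend on the parity of $n$ if $\lambda=0$. For
$0<|\lambda|<1-\gamma^2$, the impurity can correlate two right movers of different
speeds, and the correlation matrix is then not of Toeplitz plus Hankel type. The rate
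is given by a Schur complement, and the exponent contains two Fisher-Hartwig terms with
the weights $3/4$ and $1/4$.
\end{abstract}

\section{Introduction}

Correlations in a nonequilibrium steady state (NESS) can be derived from the
microscopic dynamics in only a few models. The XY chain of Lieb {\it et al.}
\cite{LSM} is one of them, because it is equivalent to a quasifree fermionic system.
Its NESS between two thermal reservoirs was constructed by Aschbacher and Pillet
\cite{AP} within the scattering approach of Ruelle \cite{R}. We ask how an impurity
affects the emptiness formation probability (EFP) $\rP(n)$, the probability that $n$
consecutive sites are empty.

In equilibrium, the EFP is governed by a scalar Toeplitz determinant. Its asymptotics
has been studied by Shiroishi {\it et al.} \cite{STN} for the isotropic chain, and by
Franchini and Abanov \cite{FA} for general anisotropy $\gamma$ and field $\lambda$.

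Out of equilibrium, Aschbacher obtained an exponential bound for translation invariant
quasifree states \cite{A07} and the Fisher-Hartwig asymptotics for the translation
invariant isotropic chain \cite{A10}. The work closest to ours is Aschbacher
\cite{A11}. It treats $\gamma=\lambda=0$ with a magnetic field on one site, and its
main theorem is the bound $\rP(n)=O(\e^{-\Gamma n})$. The proof there shows that
$\e^{\Gamma n}\rP(n)$ converges, but not that the limit is nonzero, and the anisotropic
chain is left as an open problem. Since then, Fraenkel and Goldstein \cite{FG1,FG2}
have computed entanglement measures for the isotropic chain with a general charge
conserving impurity, where there is one right mover per energy. Moreover, Basor
{\it et al.} \cite{BEV} have found the asymptotics of block Toeplitz determinants with
jumps (see also Bollmann and M\"uller \cite{BM} for traces). Their theorem applies to
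the anisotropic chain without impurity.

Here, we treat all $\gamma\in(-1,1)$, all $\lambda\in\R$, and every finitely supported
quadratic impurity, pairing terms included. Theorem \ref{thm:main} gives the exact
rate in all cases, and
\[
\rP(n)=C\,n^{\alpha}\,\e^{-\Gamma n}\,(1+o(1)),\qquad C>0,
\]
whenever $|\lambda|\neq1-\gamma^2$ or $\gamma=0$ (for $\lambda=0$, along even and odd
$n$ separately). The main difficulty lies in the region $0<|\lambda|<1-\gamma^2$. There,
two right movers share an energy but not a speed. The density of the NESS then contains
a composition operator in momentum space which is neither translation invariant nor
compact, so that the Toeplitz theorems above do not apply. It enters both $\Gamma$ and
$\alpha$.

We therefore prove a limit theorem for Toeplitz operators with such a composition term.
Three of its ingredients are adapted from earlier work: differentiation of the
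determinant along a path of symbols, as in Widom \cite{W74}; a triangular factorization
chosen by the sign of the derivative of a phase, as in Deift and Zhou \cite{DZ}; and
the evaluation of a jump by the Mellin transform, as in Widom \cite{W82}. The form of
the rate is analogous to the quasiparticle picture for multiplets which Bertini
{\it et al.} \cite{BTC} proposed for quantum quenches.

Section \ref{sec:setting} introduces the model and its NESS. Section \ref{sec:asym}
contains the main theorem. The scattering theory is carried out in Appendix
\ref{app:wave}, and the limit theorem for determinants is proved in Appendices
\ref{app:diff} and \ref{app:scale}.

\section{Nonequilibrium setting}
\label{sec:setting}

We use the framework of \cite{A11}. For some $N\ge0$, the sites $|x|\le N$ form the
sample, and the sites $x<-N$ and $x>N$ form the left and the right reservoir. We
identify $\ell^2(\Z;\C^2)$ with $L^2(\T,\frac{\dd k}{2\pi};\C^2)$ by
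$F\mapsto\sum_xF(x)\e^{\ii kx}$. The Pauli matrices $\sigma_i$ act on $\C^2$, the
projection onto the sites $x\ge h$ is called $\Pi_h$, and $\|\cdot\|_1$ is the trace
norm.

\begin{definition}[Observables]
Let $J[f_1,f_2]:=[\bar f_2,\bar f_1]$. The observables form the selfdual CAR algebra of
Araki \cite{Ar} generated by $B(F):=a^*(f_1)+a(\bar f_2)$ for
$F=[f_1,f_2]\in\ell^2(\Z;\C^2)$. A density is an operator $0\le S\le1$ with $JSJ=1-S$.
Its quasifree state vanishes on odd monomials, and its value on $B(F_1)\cdots B(F_{2n})$
is the Pfaffian of the skew-symmetric matrix with entries $(JF_i,SF_j)$ for $i<j$.
\end{definition}

\begin{definition}[Dynamics]
Let $\gamma\in(-1,1)$ and $\lambda\in\R$. The XY Hamiltonian $H$ is the multiplication by
\[
H(k):=(\cos k-\lambda)\,\sigma_3-\gamma\sin k\,\sigma_2 .
\]
An impurity is a selfadjoint operator $V$ with $JVJ=-V$ whose kernel $V(x,y)$ vanishes
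unless $|x|,|y|\le N$. We set $H_\rB:=H+V$ and $\tau_\rB^t(B(F)):=B(\e^{\ii tH_\rB}F)$.
The decoupled Hamiltonian $H_0:=H_L\oplus H_S\oplus H_R$ consists of the compressions of
$H$ to the left reservoir, the sample, and the right reservoir.
\end{definition}

\begin{remark}
The model of \cite{A11} is $\gamma=\lambda=0$ and $V=\kappa\sigma_3p_0$, where $p_0$
projects onto the site $0$.
\end{remark}

\begin{definition}[Initial state]
Let $0<\beta_L\le\beta_R<\infty$ and $\varrho_{L,R}(E):=\tanh(\beta_{L,R}E/2)$. The
initial state $\omega_0$ is the quasifree state whose density is given by
$2S_0-1=\varrho_L(H_L)\oplus0\oplus\varrho_R(H_R)$. We also set
$\Delta:=\varrho_L-\varrho_R$ and $\varrho:=\varrho_R(\|H\|)<1$.
\end{definition}

\begin{definition}[NESS and EFP]
A NESS $\omega_\rB$ is a weak-$*$ limit point of
$\frac1t\int_0^t\dd t'\,\omega_0\circ\tau_\rB^{t'}$ as $t\to\infty$. For a fixed
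$x_0\in\Z$, the EFP is
\[
\rP(n):=\omega_\rB\Big(\prod_{x=x_0}^{x_0+n-1}a_xa_x^*\Big).
\]
We write $P:=\Pi_{x_0}-\Pi_{x_0+n}$, and $\det_nD$ for the determinant of $PDP$ on the
range of $P$.
\end{definition}

By Lemma \ref{lem:res} of Appendix \ref{app:wave}, $H_\rB$ has no singular continuous
spectrum, and its pure point projection $1_{\rm pp}$ has finite rank. By the
Kato-Rosenblum theorem (see Yafaev \cite{Y}), the strong limits
\[
W:=\lim_{t\to\infty}\e^{-\ii tH_0}\e^{\ii tH_\rB}(1-1_{\rm pp}),\qquad
\Omega_\pm:=\lim_{t\to\pm\infty}\e^{\ii tH_\rB}\e^{-\ii tH}
\]
exist, and $W^*W=\Omega_\pm\Omega_\pm^*=1-1_{\rm pp}$. Let $\G$ be the closure of the
set of all $u(t):=\e^{\ii tH_\rB}1_{\rm pp}$. It is a compact abelian group, and $\dd u$
denotes its normalized Haar measure. In contrast to \cite{A11}, the bound states may
oscillate against each other, so we obtain a mixture of quasifree states.

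\begin{thm}[NESS and NESS EFP]
\label{thm:ness}
The NESS is unique and equals $\int_\G\dd u\,\omega_u$, where $\omega_u$ is quasifree
with density $S_u:=W^*S_0W+u^*S_0u$. The operators $D_u:=\sigma_3+2S_u-1$ satisfy
$\|D_u-\sigma_3\|\le\varrho$ and
\begin{equation}
\label{Pdet}
\rP(n)=2^{-n}\int_\G\dd u\,|{\det}_nD_u|^{1/2}.
\end{equation}
\end{thm}

\begin{proof}
As in \cite{A11}, we split $\e^{-\ii tH_\rB}S_0\e^{\ii tH_\rB}$ into four blocks by
means of $1_{\rm pp}$. Since $[S_0,H_0]=0$, the continuous block tends weakly to
$W^*S_0W$. The mixed blocks tend weakly to zero, and the pure point block is
$u(t)^*S_0u(t)$. Each $S_u$ is a density, because $J$ commutes with $W$ and $u$, and
$\|2S_u-1\|\le\|2S_0-1\|\le\varrho$. Hence $\omega_0\circ\tau_\rB^t-\omega_{u(t)}\to0$
on monomials, and so on all observables. The first assertion now follows from the
Kronecker-Weyl equidistribution of $u(t)$ in $\G$.

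The EFP observable is $B(F_1)\cdots B(F_{2n})$ with $F_{2i}=[\delta_{x_0+i-1},0]$ and
$F_{2i-1}=JF_{2i}$. By the anticommutation relations, its skew-symmetric matrix in
$\omega_u$ has the entries
$(JF_i,(S_u-\frac12(1-\sigma_3))F_j)=\frac12(JF_i,D_uF_j)$ for all $i,j$. The $F_i$ are
an orthonormal basis of the range of $P$ which is permuted by $J$. Since the Pfaffian is
a probability whose square is the determinant, we get \eqref{Pdet}.
\end{proof}

\section{NESS correlation asymptotics}
\label{sec:asym}

The eigenvalues of $H(k)$ are $\pm\mu(k)$, where
\[
\mu^2=(\cos k-\lambda)^2+\gamma^2\sin^2k,\qquad
\mu\mu'=-(1-\gamma^2)(\cos k-c)\sin k,\qquad c:=\frac{\lambda}{1-\gamma^2}.
\]
We begin by pairing the right movers of equal energy.

\begin{definition}[Channels]
Let $\Sigma$ be the finite set of all $k\in\T$ with $\sin k=0$, $\cos k=c$, or
$|2c-\cos k|=1$. For $k\notin\Sigma$, the energy and the projection of the right mover
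are
\[
E(k):=-\sign(\mu'(k))\,\mu(k),\qquad p(k):=\tfrac12\big(1+H(k)/E(k)\big).
\]
On $\mD:=\{k\,|\,\sin k\ne0,\ |2c-\cos k|<1\}$, we define
\[
\vi(k):=-\sign(\sin k)\arccos(2c-\cos k),\qquad (UF)(k):=\sqrt{\vi'(k)}\,F(\vi(k)),
\]
and $UF:=0$ off $\mD$. The set of fast momenta is $\mF:=\{k\in\mD\,|\,\vi'(k)>1\}$ if
$\lambda\ne0$, and $\mF:=\{k\in\mD\,|\,\cos k<0\}$ if $\lambda=0$.
\end{definition}

Under $\e^{-\ii tH}$, the range of $p$ moves with the velocity $-E'=|\mu'|$, and the
range of $1-p$ with the opposite one. The map $\vi$ is an analytic involution of $\mD$,
so that $U=U^*$ and $U^2=1_\mD$. Moreover,
\begin{equation}
\label{phi}
E\circ\vi=E,\qquad \vi'=\frac{|\mu'|}{|\mu'\circ\vi|}=\frac{|\sin k|}{|\sin\vi|},\qquad
\vi'^2-1=\frac{4c\,(c-\cos k)}{\sin^2\vi}.
\end{equation}
We divide the points of $\Sigma$ into {\it simple} and {\it paired} ones.
\begin{itemize}
\item If $|c|\ge1$, then $\mD=\emptyset$ and $\Sigma=\{0,\pi\}$. Both points are simple.
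\item If $0<|c|<1$, then $\Sigma=\{0,\pi,\pm k_*,\pm k_0\}$ with
$\cos k_*=2c-\sign c$ and $\cos k_0=c$. The points $\pm k_0$ are paired, with
$\vi(\pm k_0)=\mp k_0$, $\vi'(\pm k_0)=1$, and $\vi''(\pm k_0)\ne0$. The others are
simple. We have $\partial\mD=\{k_1,\pm k_*\}$ with $\cos k_1=\sign c$, and $\vi$ maps
the two sides of $k_1$ quadratically to one side of $\pm k_*$.
\item If $c=0$, then $\vi(k)=k+\pi$ and $\Sigma=\{0,\pi,\pm\pi/2\}$. All points are
paired.
\end{itemize}
A matrix function $f$ is called {\it regular} if it is smooth off $\Sigma$ and if, for
some $\theta>0$ and on either side of each $k_j\in\Sigma$,
\[
|\partial_k^l(f(k)-f(k_j\pm0))|\le C_l\,|k-k_j|^{\theta-l},\qquad l\ge0 .
\]
Regularity is preserved by products, adjoints, bounded inverses, multiplication by
$1_\mF$, and composition with $\vi$ (extended by zero off $\mD$).

The finer results require the hypothesis
\begin{equation}
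\label{hyp}
|\lambda|\ne1-\gamma^2,\quad\text{or}\quad\gamma=0,\quad\text{or}\quad V=0 .
\end{equation}

\begin{lemma}[Transmission]
\label{lem:T}
Let $T:=p\,\Omega_+^*\Omega_-p$ and $\mE:=\Pi_{N+1}(\Omega_-p-T)$.
\begin{enumerate}
\item[(a)] We have $T=a+Ub$ with regular functions $a$ and $b=1_\mD b$. If $0<|c|<1$,
then $a$ is continuous at $\pm k_*$, and $b$ tends to zero at $\partial\mD$.
\item[(b)] We have $\|P\mE\|_1=o(n)$. Under \eqref{hyp}, $\mE\Delta(H)$ is of trace class.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix \ref{app:wave}, where \eqref{LS} expresses $a$ and $b$ through the inverse
of a finite matrix.
\end{proof}

\begin{definition}[Symbols]
\label{def:sym}
Let $\mA:=\sigma_3+\varrho_R(H)+\Delta(H)TT^*$. Thus $\mA=m+gU$ with
\[
m:=\sigma_3+\varrho_R(H)+\Delta(E)\big(aa^*+(bb^*)\circ\vi\big),\qquad
g:=\Delta(E)\big(ab^*+(ba^*)\circ\vi\big).
\]
The two-channel symbol $\bfm$ on $\mD$ and the effective symbol $d$ on $\T$ are
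\[
\bfm:=\begin{bmatrix}m&g\\g^*&m\circ\vi\end{bmatrix},\qquad
d:=m-1_\mF\,g\,(m\circ\vi)^{-1}g^* .
\]
\end{definition}

Note that $g\circ\vi=g^*$, that $g$ tends to zero at the simple points, and that $m$ is
continuous at $\pm k_*$. Since $0\le TT^*\le1$ commutes with $H$, we have
$\|\mA-\sigma_3\|\le\varrho$. The same bound follows pointwise for $m$ and $\bfm$, with
$\sigma_3$ acting on each block. Hence $\sigma_3m$ and $\sigma_3\bfm$ have real part at
least $1-\varrho$, and so does the Schur complement $\sigma_3d$. In particular, all three
symbols have bounded inverses.

\begin{proposition}[Determinantal structure]
\label{prop:struct}
Uniformly in $u\in\G$, we have $\|P(D_u-\mA)P\|_1=o(n)$. Under \eqref{hyp},
$\sup_u\|\Pi_{x_0}(D_u-\mA)\Pi_{x_0}\|_1<\infty$.
\end{proposition}

\begin{proof}
If $F=pF$, then $\e^{\ii tH}F$ escapes to the left as $t\to\infty$. Therefore,
$W\Omega_-F=\lim\e^{-\ii tH_0}\e^{\ii tH}F$ is supported in the left reservoir. If
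$pF=0$, it is supported in the right one. The intertwining relations give
\begin{align*}
W^*(2S_0-1)W&=\Omega_-\big(\varrho_L(H)p+\varrho_R(H)(1-p)\big)\Omega_-^*\\
&=\varrho_R(H_\rB)(1-1_{\rm pp})+\Omega_-p\,\Delta(H)\,p\,\Omega_-^* .
\end{align*}
By Cauchy's formula and the resolvent identity, $\varrho_R(H_\rB)-\varrho_R(H)$ is of
trace class. The bound states, and the sites between $x_0$ and $N$, contribute operators
of bounded rank and norm. What remains of $D_u-\mA$ is the compression to $x>N$ of
$\mE\Delta(H)p\,\Omega_-^*+T\Delta(H)\mE^*$, to which Lemma \ref{lem:T} (b) applies.
\end{proof}

\begin{definition}[Rate and exponent]
\label{def:rate}
Let $A$ be one of $m,\bfm,d$, let $A_\pm:=A(k\pm0)$, and let $A_t:=tA_++(1-t)A_-$. We set
\begin{equation}
\label{Q}
Q_k[A]:=\frac1{4\pi^2}\int_0^1\frac{\dd t}{t(1-t)}\,
\log\frac{|\det A_t|}{|\det A_+|^t\,|\det A_-|^{1-t}}
=\frac1{8\pi^2}\tr\log^2(A_-^{-1}A_+).
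\end{equation}
The decay rate and the exponent are
\begin{align}
\Gamma&:=-\frac12\int_{-\pi}^\pi\frac{\dd k}{2\pi}\,\log\frac{|\det d(k)|}4,
\label{Gamma}\\
\alpha&:=\begin{cases}
Q_0[m]+Q_\pi[m],&|c|\ge1,\\
Q_0[m]+Q_\pi[m]+\frac34Q_{k_0}[\bfm]+\frac14\big(Q_{k_0}[d]+Q_{-k_0}[d]\big),&0<|c|<1,\\
Q_0[\bfm]+Q_{\pi/2}[\bfm],&c=0.
\end{cases}\label{alpha}
\end{align}
\end{definition}

All $A_t$ are invertible since $\re\sigma_3A_t>0$. Hence the eigenvalues $\nu$ of
$A_-^{-1}A_+$ avoid $(-\infty,0]$, and they are real or come in conjugate pairs because
$A_\pm$ are Hermitian. The second form in \eqref{Q} then follows from the identity
$\int_0^1\frac{\dd t}{t(1-t)}[\log(1-t+t\nu)-t\log\nu]=\frac12\log^2\nu$, which is checked
by differentiation in $\nu$.

From now on, if $\lambda=0$ and $g\not\equiv0$, limits in $n$ are taken along even and odd
$n$ separately.

\begin{proposition}[Limit theorem]
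\label{prop:det}
For all $\gamma$, $\lambda$, and $V$, the sequence
\[
\log|{\det}_n\mA|-n\int_{-\pi}^\pi\frac{\dd k}{2\pi}\,\log|\det d(k)|-2\alpha\log n
\]
has a finite limit.
\end{proposition}

\begin{proof}
See Appendices \ref{app:diff} and \ref{app:scale}.
\end{proof}

Our main result combines the two propositions.

\begin{thm}[NESS EFP asymptotics]
\label{thm:main}
Let $\gamma\in(-1,1)$, $\lambda\in\R$, and $x_0\in\Z$, and let $V$ be any impurity.
\begin{enumerate}
\item[(a)] We have $-\lim_{n\to\infty}\frac1n\log\rP(n)=\Gamma>0$.
\item[(b)] Under \eqref{hyp}, there is a constant $0<C<\infty$ such that
\[
\rP(n)=C\,n^\alpha\,\e^{-\Gamma n}\,(1+o(1)).
\]
If $\lambda=0$ and $g\not\equiv0$, the constant may depend on the parity of $n$.
\end{enumerate}
\end{thm}

\begin{remark}
The Schur complement has a kinematic meaning. The impurity emits two correlated wave
packets with momenta $k$ and $\vi(k)$. When the first one reaches the far end of the
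string, the second one is at the distance $n/\vi'(k)$. For $\lambda\ne0$, it is inside
the string exactly if $k\in\mF$.
\end{remark}

\begin{remark}
The weights in \eqref{alpha} count scales. Each end of the string collects a
contribution from every scale $|k\mp k_0|\approx\eps$ with $1/n<\eps<1$. At the near end,
the two packets always travel together, and the symbol is $\bfm$. At the far end, their
separation $n\eps$ exceeds their width $1/\eps$ when $\eps>n^{-1/2}$. On this half of the
scales, the symbol is $d$.
\end{remark}

\begin{remark}
For $V=0$, we have $T=p$, $d=m$, and
$|\det m|=1+\varrho_L\varrho_R+(\varrho_L+\varrho_R)(\cos k-\lambda)/\mu$, with
$\varrho_{L,R}$ evaluated at $\mu(k)$. The exponent is the sum of
$\pi^{-2}\operatorname{arsinh}^2(\frac12\Delta(\mu)|\det m|^{-1/2})$ over the local
extrema of $\mu$. This special case can also be deduced from \cite{BEV}, and for
$\gamma=0$ it is the result of \cite{A10}.
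\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $D=\sigma_3+K$ with $\|K\|\le\varrho$, then, on the range of $P$,
\begin{equation}
\label{neumann}
(PDP)^{-1}=\sum_{l\ge0}(-\sigma_3PKP)^l\sigma_3P .
\end{equation}
This inverse is bounded by $1/(1-\varrho)$ and converges strongly to the inverse of
$D^+:=\Pi_{x_0}D\Pi_{x_0}$ on the range of $\Pi_{x_0}$. Applying the bound along the
segment from $\mA$ to $D_u$, we get
\begin{equation}
\label{compare}
\big|\log|{\det}_nD_u|-\log|{\det}_n\mA|\big|\le\frac{\|P(D_u-\mA)P\|_1}{1-\varrho}.
\end{equation}
Together with \eqref{Pdet} and Propositions \ref{prop:struct} and \ref{prop:det}, this
gives the limit in (a). The rate is positive because \eqref{Pdet} implies
$\rP(n)\le(\frac{1+\varrho}2)^n$.

Under \eqref{hyp}, the operator $D_u^+-\mA^+$ is of trace class, and hence
\[
\frac{\det_nD_u}{\det_n\mA}=\det\big(1+(P\mA P)^{-1}P(D_u^+-\mA^+)P\big)
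\longrightarrow\det\big((\mA^+)^{-1}D_u^+\big).
\]
The limit is the Fredholm determinant of an invertible operator, so it is nonzero. By
\eqref{compare}, we may pass to the limit under the integral in \eqref{Pdet}. If $C_0$
denotes the limit in Proposition \ref{prop:det}, we obtain (b) with
$C=\e^{C_0/2}\int_\G\dd u\,|\det((\mA^+)^{-1}D_u^+)|^{1/2}>0$.
\end{proof}

The regularization by a one-site field found in \cite{A11} persists in the anisotropic
chain.

\begin{corollary}[Magnetic impurity]
Let $|\lambda|\ne1-\gamma^2$ and $V=\kappa\sigma_3p_0$. Then $\alpha=0$ for all but
finitely many $\kappa\in\R$. For $\gamma=\lambda=0$ and every $\kappa\ne0$, the rate
$\Gamma$ is the one of \cite{A11}, and $\e^{\Gamma n}\rP(n)$ has a strictly positive limit.
\end{corollary}

\begin{proof}
We use the notation of Appendix \ref{app:wave}. Formula \eqref{LS} now holds for $x\ge0$
and gives $a+\tilde a=(1+\kappa G(0,0)\sigma_3)^{-1}p$. The matrix $G(0,0)$ is diagonal
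since the $\sigma_2$-term of $H$ is odd in $k$, and its entries satisfy
$\operatorname{Im}G_i\ge p_{ii}/(2|\mu'|)$. The $i$th row of $a+\tilde a$ has the norm
$\sqrt{p_{ii}}/|1\pm\kappa G_i|$.

Let $k$ tend from one side to a point $k_j\in\Sigma$ with $\sin k_j=0$ or $\cos k_j=c$.
If $\mu(k_j)=0$, then $\Delta(E)\to0$. Otherwise, $\mu'\to0$. If $p_{ii}$ has a nonzero
limit, the $i$th row tends to zero for all $\kappa\neq0$. If $p_{ii}\to0$, it does so for
all but at most one $\kappa$, because the algebraic function $G_i$ has a limit in
$\C\cup\{\infty\}$.

The ranges of $a$ and $\tilde a$ lie in the $E$-eigenlines of the symbol $H$ at the two
roots $\e^{-\ii k}$ and $z(k)$. These lines remain distinct in the limit. Indeed, if
$\cos k_j=c$, then $\gamma\ne0$, and the two symbols differ by an invertible multiple of
$\sigma_2$. If $\sin k_j=0$, the first line is a coordinate axis, and the diagonal
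entries of the two symbols differ because $\cos k_j\ne c$. Hence $a$, $\tilde a$, and $b$
tend to zero. By Definition \ref{def:sym} and Lemma \ref{lem:T} (a), none of the symbols
in \eqref{alpha} has a jump.

For $\gamma=\lambda=0$, the two components decouple, so $b=g=0$. Moreover,
$G(0,0)=\ii/|\sin k|$ gives $aa^*=\sigma p$ with $\sigma:=\sin^2k/(\sin^2k+\kappa^2)$.
Thus $m$ is continuous, and
$|\det d|=(1+\varrho_R)(1+\sigma\varrho_L+(1-\sigma)\varrho_R)$ with $\varrho_{L,R}$
evaluated at $\cos k$. After $k\mapsto k+\pi$, \eqref{Gamma} is the rate
$\Gamma_R+\Gamma_\rB$ of \cite{A11}.
\end{proof}

\begin{remark}
Two questions remain open. We do not evaluate $C$ in closed form. Moreover, for
$\gamma\ne0$, $|\lambda|=1-\gamma^2$, and $V\ne0$, we only obtain the rate. In that case,
$\mu$ has a quartic minimum, and our trace norm estimate for the evanescent waves fails.
\end{remark}

\appendix
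\section{Wave operators}
\label{app:wave}

Let $G(x,y)$ be the kernel of $G:=(H-E)^{-1}$ for $\operatorname{Im}E>0$.

\begin{lemma}[Spectrum]
\label{lem:res}
The operator $H_\rB$ has no singular continuous spectrum, and $1_{\rm pp}$ has finite rank.
\end{lemma}

\begin{proof}
We have $(H(k)-E)^{-1}=(H(k)+E)/(\mu^2-E^2)$ and
$\mu^2-E^2=(1-\gamma^2)(\cos k-c_+)(\cos k-c_-)$ with $c_++c_-=2c$. Let $z_\pm$ be the
solutions of $z+1/z=2c_\pm$ in the unit disk. As a function of $z=\e^{-\ii k}$, the
resolvent is $O(z)$ at $z=0$. For $c_+\ne c_-$, the residue theorem therefore gives
\begin{equation}
\label{G}
G(x,y)=z_+^{x-y}R_++z_-^{x-y}R_-,\qquad x\ge y,
\end{equation}
and a similar formula for $x\le y$. The matrices $R_\pm$ are rational in $(E,z_+,z_-)$,
and their ranges lie in the $E$-eigenspace of the symbol $H$ at $z_\pm$. The finite matrix
$\mathcal V:=(1+VG)^{-1}V$ is rational in the same variables. Hence, the entries of
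$(H_\rB-E)^{-1}=G-G\mathcal VG$ extend continuously to the real axis off a common finite
set, outside which the spectrum is absolutely continuous. Finally, $H$ has no
eigenvalues, so $V$ is injective on each eigenspace of $H_\rB$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:T}]
{\it Step 1: Amplitudes.} Let $k\notin\Sigma$ and $E\to E(k)+\ii0$. A root which reaches
the unit circle from inside does so at a momentum where the energy decreases. Thus one
root tends to $\e^{-\ii k}$. The other one tends to a number $z(k)$ with
$z+1/z=2(2c-\cos k)$. It equals $\e^{-\ii\vi(k)}$ on $\mD$, and off $\mD$ it is real, of
constant sign, and of modulus less than one. By \eqref{G}, for $x\ge N$,
\begin{align}
\Psi_k(x)&:=\e^{-\ii kx}p(k)-\sum_{y,y'}G(x,y)\mathcal V(y,y')\e^{-\ii ky'}p(k)\nonumber\\
&\phantom{:}=\e^{-\ii kx}a(k)+z(k)^x\,\tilde a(k).\label{LS}
\end{align}
This defines $a$ and $\tilde a$ off a finite set, and we put
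$b:=1_\mD\,\tilde a/\sqrt{\vi'}$.

Let $F=pF$ be smooth and supported away from this finite set. The abelian limit for
$\Omega_-$ gives the Lippmann-Schwinger formula
$(\Omega_-F)(x)=\int\frac{\dd k}{2\pi}\Psi_k(x)F(k)$. Substituting $k\mapsto\vi(k)$ in the
second term of \eqref{LS}, we find, for $x\ge N$,
\begin{equation}
\label{OmegaF}
(\Omega_-F)(x)=((a+Ub)F)(x)+\int_{\T\setminus\mD}\frac{\dd k}{2\pi}\,z(k)^x\tilde a(k)F(k).
\end{equation}
We replace $F$ by $\e^{-\ii tH}F$, restrict to $x>N$, and let $t\to\infty$. The left side
is $\e^{-\ii tH}TF+o(1)$ in norm. The first term on the right is
$\e^{-\ii tH}(a+Ub)F+o(1)$, because $(a+Ub)F$ is in the range of $p$. The last term tends
to zero, since it is a Hilbert-Schmidt operator on the support of $F$. Hence $T=a+Ub$,
and the last term of \eqref{OmegaF} is $(\mE F)(x)$ for $x>N$.

{\it Step 2: Regularity.} Testing $\|T\|\le1$ on functions with small support gives
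$|a|,|b|\le1$. Moreover, \eqref{OmegaF} at a fixed site shows that $\tilde a$ is square
integrable off $\mD$. On the other hand, $a$ and $\tilde a$ are rational in $E(k)$,
$\e^{\ii k}$, and $z(k)$. They are therefore meromorphic on each arc of $\T\setminus\Sigma$,
and meromorphic in $|k-k_j|^{1/2}$ at its ends. The bounds exclude all poles of $a$, of
$b$, and of $\tilde a$ off $\mD$. Thus, these functions are analytic on each arc and are
power series in $|k-k_j|^{1/4}$ at its ends. In particular, they are regular.

Let $0<|c|<1$. Near $k_*$, both $\e^{\ii k}$ and $z(k)$ are holomorphic in
$\zeta:=(E(k)+\ii0-E(k_*))^{1/2}$. So each of $a$ and $\tilde a$ is given, on both sides
of $k_*$, by a single meromorphic function of $\zeta$. On the side in $\mD$, we have
$|a|\le1$ and $|\tilde a|\le\sqrt{\vi'}=O(|\zeta|^{-1/2})$, so neither has a pole. Hence
$a$ is continuous and $b\to0$ at $k_*$, and likewise at $-k_*$. On either side of $k_1$,
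$\tilde a$ is meromorphic in $k-k_1$, and $|\tilde a|\le\sqrt{\vi'}\asymp|k-k_1|^{1/2}$.
This forces $\tilde a=O(|k-k_1|)$, and again $b\to0$.

{\it Step 3: Evanescent waves.} By dominated convergence, the norm of the row $x$ of
$\mE$ tends to zero as $x\to\infty$. Summing over the rows gives $\|P\mE\|_1=o(n)$. Next,
$|z|^x=\int_0^1\dd t\,1_{|z|>t}\,xt^{x-1}$ writes $\mE\Delta(H)$ as an integral of
operators of rank at most two, and
\[
\|\mE\Delta(H)\|_1\le C\int_0^1\frac{\dd t}{(1-t)^{3/2}}\,
\big\|1_{|z|>t}\,\Delta(E)\,\tilde a\big\|_{L^2(\T\setminus\mD)} .
\]
Under \eqref{hyp}, the last norm is $O(1-t)$. Indeed, it vanishes for $t$ near $1$ if
$|c|>1$, $c=0$, or $V=0$. If $0<|c|<1$, then $\tilde a$ is bounded and
$1-|z|\asymp\operatorname{dist}(k,\{\pm k_*\})^{1/2}$. If $\gamma=0$ and $|\lambda|=1$,
then $|\Delta(E)|\le C(1-|z|)^2$. Hence the integral is finite.
\end{proof}

\section{Differential identity}
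\label{app:diff}

We turn to Proposition \ref{prop:det}. Conjugation by a translation multiplies $g$ by
$\e^{\ii x_0(\vi(k)-k)}$ and changes neither $d$ nor $\alpha$. So we may assume $x_0=0$.

We replace $\mA$ by $\sigma_3+s(\mA-\sigma_3)$ with $s\in[0,1]$, keep the letters
$\mA,m,g,\bfm,d,\alpha$ for the corresponding objects, and denote $\partial_s$ by a dot.
The sequence in Proposition \ref{prop:det} vanishes at $s=0$. It therefore suffices to
show that its $s$-derivative is bounded uniformly in $(s,n)$ and converges for each $s$.
All constants in $\lesssim$ and $O(\cdot)$ below are independent of $s$, $n$, and the
scale $\eps$, and the exponent $\theta>0$ may decrease from line to line.

Let $K:=\mA-\sigma_3$, $P^\perp:=1-P$, and $R:=(P\mA P)^{-1}P$. By \eqref{neumann}, the
operator
\begin{equation}
\label{Z}
Z:=R\mA P^\perp=-\sum_{l\ge1}(-\sigma_3PK)^lP^\perp
\end{equation}
satisfies $Z=PZP^\perp$ and $\|Z\|\lesssim1$.

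\begin{lemma}[Factorization]
\label{lem:diff}
Let $f:=\frac12d^{-1}\dot d$. There is a regular function $\tilde f=1_\mF\tilde f$, tending
to zero at the simple points, such that $X:=f+U\tilde f$ solves $\dot\mA=\mA X+X^*\mA$.
Moreover,
\begin{equation}
\label{diff}
\partial_s\Big(\log|{\det}_n\mA|-n\int\frac{\dd k}{2\pi}\log|\det d|\Big)
=2\re\tr(PU\tilde f)+2\re\tr(ZX),
\end{equation}
and $\tr(PU\tilde f)$ is bounded and converges as $n\to\infty$.
\end{lemma}

\begin{proof}
The operator $M:=U(m\circ\vi)^{-1}g^*1_\mF$ maps functions on $\mF$ to functions on
$\mD\setminus\mF$. Hence $M^2=M\dot M=MfM=0$, and multiplying out gives
$\mA=(1+M)^*d\,(1+M)$. We put
\[
X:=(1-M)f(1+M)+\dot M=f+fM-Mf+\dot M .
\]
This has the stated form, with regularity bounds uniform in $s$. Adding
$\mA X=(1+M)^*(\frac12\dot d\,(1+M)+d\dot M)$ to its adjoint yields $\dot\mA$. Since
$R\mA=P+Z$, Jacobi's formula gives
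$\partial_s\log|\det_n\mA|=\tr(R\dot\mA)=2\re\tr((P+Z)X)$, which is \eqref{diff}. Finally,
\[
\tr(PU\tilde f)=\int_\mF\frac{\dd k}{2\pi}\,\sqrt{\vi'}\,\tr\tilde f\;
\frac{1-\e^{\ii n(k-\vi)}}{1-\e^{\ii(k-\vi)}} .
\]
The denominator is bounded away from zero, since $\e^{\ii k}=\e^{\ii\vi}$ would require
$\cos k=c$ and $\sin k=0$. For $\lambda\ne0$, we have $(k-\vi)'<0$ on $\mF$, and the
Riemann-Lebesgue lemma applies. For $\lambda=0$, the integral only depends on the parity
of $n$, and it vanishes if $g\equiv0$.
\end{proof}

We decompose the last term of \eqref{diff} into scales. Let $w\ge0$ be smooth, even, and
supported in $1\le|q|\le2$, with $\int_0^\infty w(q)\frac{\dd q}q=1$. For $k_j\in\Sigma$,
let $w_\eps(k):=w((k-k_j)/\eps)$. For a small fixed $\eps_0$, there is
$\chi\in C_c^\infty(\T\setminus\Sigma)$ such that
\begin{equation}
\label{scales}
\tr(ZX)=\tr(ZX\chi)+\sum_{k_j\in\Sigma}\int_0^{\eps_0}\frac{\dd\eps}\eps\,\Phi_j(n,\eps),
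\qquad\Phi_j(n,\eps):=\tr(ZXw_\eps).
\end{equation}
We have $\Phi_j=\tr Z(Y_0+Y_n)$, where
\[
Y_0:=\Pi_0^\perp Xw_\eps\Pi_0,\qquad Y_n:=\Pi_nXw_\eps\Pi_n^\perp .
\]
These operators behave like Hankel operators, because $X$ only maps fast momenta to slow
ones. We write $\jb u:=1+|u|$ and $u_\pm:=\max(\pm u,0)$.

\begin{lemma}[Hankel bounds]
\label{lem:hankel}
For $h\in\{0,n\}$, we have $\|Y_h\jb{\eps(x-h)}\|_1\lesssim1$, where $x$ is the position
operator. For $\lambda\ne0$ and fixed $\eps$, the contribution of $U\tilde f$ to $Y_n$
tends to zero in trace norm as $n\to\infty$. Both assertions also hold for $\chi$ in
place of $w_\eps$, with $\eps=\eps_0$.
\end{lemma}

\begin{proof}
Each matrix entry of $Xw_\eps$ or $X\chi$ is a sum of boundedly many kernels
\[
Y(x,y)=\int\frac{\dd k}{2\pi}\,\e^{\ii(ky-\psi(k)x)}\sqrt{\psi'(k)}\,f_0(k).
\]
Here, $f_0$ is supported in an interval of length $\eps$ and $|f_0^{(l)}|\lesssim\eps^{-l}$.
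Moreover, either $\psi(k)=k$, or $\psi=\vi$ and the interval lies in $\mF$. By \eqref{phi},
\[
\psi'\asymp r,\qquad\psi'-1\ge\delta\ge0,\qquad
\eps^l|\psi^{(l+1)}|\lesssim\delta\lesssim r\quad(l\ge1).
\]
If $\psi'=1$, this holds with $r=1$ and $\delta=0$. Otherwise, it holds with $r=1$ and
$\delta\asymp\eps$ near $\pm k_0$, with $r\asymp\delta\asymp\eps^{-1/2}$ near $\pm k_*$,
and with $r\asymp\delta\asymp1$ for $\chi$. In all cases, $\eps r\lesssim1$.

Let $y<n$, and put $u:=\eps r(x-n)$, $v:=\eps(n-y)$, $\tau:=n\eps\delta$, and
$B:=v+u_++\tau$. Up to a sign, the derivative of the phase in the variable $k/\eps$ is
\[
\eps(\psi'x-y)=v+u\,\psi'/r+n\eps(\psi'-1).
\]
The higher derivatives are $O(\eps\delta|x|)=O(\tau+|u|)$. If $B$ exceeds a large
multiple of $\jb{u_-}$, the first derivative is $\gtrsim B$ and the others are $O(B)$,
and we integrate by parts five times. Otherwise, we bound the integrand by its modulus.
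In both cases,
\[
|Y(x,y)|\lesssim\eps\sqrt r\,\jb{u_-}^5\jb B^{-5}.
\]
With $\varpi(x):=\jb{u_+}\jb{u_-}^{-6}$, the kernel $\varpi(x)Y(x,y)\jb v$ is therefore
$O(\eps\sqrt r/(\jb u\jb v\jb\tau))$. Its Hilbert-Schmidt norm is $O(1/\jb\tau)$.

Next, $Y=\tilde\chi Y$ for a smooth momentum cutoff $\tilde\chi$ of width $O(\eps r)$,
whose kernel is $O(\eps r\jb{u-u'}^{-7})$. The kernel of $\Pi_n\tilde\chi\varpi^{-1}$ is
then $O(\eps r/(\jb{u-u'}\jb{u'}))$, so its Hilbert-Schmidt norm is $O(1)$. Multiplying
the two operators, we get
\[
\|\Pi_nY\Pi_n^\perp\jb{\eps(x-n)}\|_1\lesssim1/\jb{n\eps\delta}.
\]
This proves both assertions for $Y_n$. For $Y_0$, the same argument applies with
$u:=-\eps rx$, $v:=\eps y\ge0$, and $\tau:=0$.
\end{proof}

For $n\eps\le1$, the Taylor series of $\e^{\ii(k-k_j)x}$ writes $w_\eps P$ as a sum of
operators of rank two with norms $\lesssim\sqrt{n\eps}\,(2n\eps)^l/l!$. Together with
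Lemma \ref{lem:hankel}, this gives
\begin{equation}
\label{apriori}
|\tr(ZX\chi)|\lesssim1,\qquad|\Phi_j(n,\eps)|\lesssim\min(1,\sqrt{n\eps}).
\end{equation}

\section{Scaling analysis}
\label{app:scale}

We fix $k_j\in\Sigma$ and let $1/n\le\eps\le\eps_0$. There are three regimes, each with
a parameter $\eta$ which is small away from the ends of the regime.
\begin{center}
\begin{tabular}{lll}
I & $k_j$ is simple, or $\lambda=0$ & $\eta:=\eps+1/(n\eps)$\\
II & $k_j=\pm k_0$, $\lambda\ne0$, $n\eps^2\le1$ & $\eta:=n\eps^2+1/(n\eps)$\\
III & $k_j=\pm k_0$, $\lambda\ne0$, $n\eps^2>1$ & $\eta:=\eps+1/(n\eps^2)$
\end{tabular}
\end{center}
In all of them, $\eps\le\eta$ and $1/(n\eps)\le\eta$.

The local model acts on $L^2(\R,\frac{\dd q}{2\pi})$, with one block $\C^2$ if $k_j$ is
simple and two blocks if $k_j$ is paired. Let $\mathsf x:=-\ii\partial_q$ and
$\Pi:=1_{\mathsf x>0}$. For an end $h\in\{0,n\}$ of the string and a window $\ell\ge3$
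with $\ell\eps$ small, we put
\[
(\iota\xi)(k_j+\eps q):=\eps^{-1/2}\e^{\ii h\eps q}\,1_{|q|\le\ell}\,\xi(q).
\]
Let $I:=\iota$ if $k_j$ is simple, and $I[\xi_1,\xi_2]:=\iota\xi_1+U\iota\xi_2$ if $k_j$
is paired. Then $I^*I=1_{|q|\le\ell}$.

An operator $B=f_0+f_1U$ acts on $F_1+UF_2$ by applying the matrix
$\left[\begin{smallmatrix}f_0&f_1\\f_1\circ\vi&f_0\circ\vi\end{smallmatrix}\right]$ to
$[F_1,F_2]$. For $B=\mA$, this matrix is $\bfm$. We let $B^0$ be the multiplication, on
$\pm q>0$, by its limit at $k_j\pm0$. At a simple point, we use $f_0$ instead of the
matrix. In both cases, $\dot\mA^0=\mA^0X^0+X^{0*}\mA^0$. The model of $P$ is
\[
P^0:=\begin{cases}
\Pi,&h=0,\\
\Pi^\perp,&h=n\text{ in the regimes I and II},\\
\Pi^\perp\oplus1_{\mF^0},&h=n\text{ in the regime III},
\end{cases}
\]
where $\mF^0$ is the half-line of those $q$ which point from $k_j$ into $\mF$. We define
$Z^0$ by \eqref{Z} with $P^0$ and $K^0$.

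Errors are measured in the norm
\[
\|\xi\|_*:=\|(|q|^{1/4}+|q|^{-1/4})\xi\|+\||\mathsf x|^{1/4}\xi\|\ge\|\xi\| .
\]
The Hilbert transform is bounded on $L^2(\R,|q|^\nu\dd q)$ for $|\nu|<1$, see Stein
\cite{S}. Applied in $q$ and in $\mathsf x$, this shows that $\Pi$ and $1_{q>0}$ are
bounded for $\|\cdot\|_*$. Hence, so are $P^0$, $K^0$, and $X^0$.

\begin{lemma}[Local model]
\label{lem:local}
For small $\eta$ and $\ell:=\eta^{-1/10}$, we have
$\|(ZXI-IZ^0X^0)\xi\|\lesssim\eta^\theta\|\xi\|_*$.
\end{lemma}

\begin{proof}
For $B=K$ and $B=X$, the coefficients are regular, and $f_1$ and $f_1\circ\vi$ tend to
zero at the simple points. Hence $\|BI-IB^0\|\lesssim(\ell\eps)^\theta$.

We turn to $P=\Pi_0-\Pi_n$. In momentum space, $\Pi_{h'}$ has the kernel
$\e^{\ii h'(k-k')}/(1-\e^{\ii(k-k'+\ii0)})$, whereas $\Pi$ has the kernel
$\ii/(q-q'+\ii0)$. The first kernel is bounded between neighborhoods of $k_j$ and
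$\vi(k_j)$. Near the diagonal, it differs from $\ii\e^{\ii h'(k-k')}/(k-k'+\ii0)$ by a
bounded function. Near a paired point,
\[
\frac{\sqrt{\vi'(k)\vi'(k')}}{\vi(k)-\vi(k')+\ii0}-\frac1{k-k'+\ii0}
\]
is bounded as well. A bounded kernel on an interval of length $O(\ell\eps)$ has the norm
$O(\ell\eps)$. Up to this error, $I^*\Pi_{h'}I$ is thus block diagonal. Its blocks are the
compressions to $|q|\le\ell$ of $\e^{\ii\Theta}\Pi\e^{-\ii\Theta}$ with the phases
\begin{equation}
\label{phases}
\Theta_1(q)=(h'-h)\eps q,\qquad
\Theta_2(q)=h'\big(\vi(k_j+\eps q)-\vi(k_j)\big)-h\eps q .
\end{equation}

{\it Case 1: $h'=h$, except for $\Theta_2$ with $h=n$ in the regime III.} Then
$|\Theta|\lesssim\ell^2\eta$, and the block is the compression of $\Pi$ up to
$O(\ell^2\eta)$.

{\it Case 2: All other phases.} On $1/\ell\le|q|\le\ell$, we have
$|\Theta'|\gtrsim1/(\ell\eta)$ and $|\Theta''|\lesssim\ell|\Theta'|$. Indeed, if $h'\ne h$,
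then $|\Theta'|\asymp n\eps$, with the sign of $h'-h$. Otherwise,
$\Theta_2'=n\eps(\vi'-1)$ has the size $n\eps^2|q|$ and is positive exactly on $\mF^0$.

Let $\tilde\xi$ be $1_{|\mathsf x|\le\ell}\,\xi$ times a smooth cutoff to
$1/\ell\le|q|\le\ell$. Then $\|\xi-\tilde\xi\|\lesssim\ell^{-1/4}\|\xi\|_*$ and
$\|\tilde\xi'\|\lesssim\ell\|\xi\|$. On a half-line where $\Theta'>0$, one integration by
parts gives
\[
\Big|\int\dd q\,\e^{-\ii(qy+\Theta(q))}\tilde\xi(q)\Big|
\lesssim\frac{\ell^{3/2}\|\xi\|}{y+1/(\ell\eta)},\qquad y\ge0 .
\]
On this part of $\tilde\xi$, the operator $\e^{\ii\Theta}\Pi\e^{-\ii\Theta}$ therefore acts
as $0$, up to $O(\ell^2\eta^{1/2}\|\xi\|)$. In the same way, it acts as $1$ on a half-line
where $\Theta'<0$.

The two cases give $\|(I^*PI-P^0)\xi\|\lesssim\eta^\theta\|\xi\|_*$. Since $P$ and $P^0$
are projections and $\|I\|\le1$, expanding the square yields
\begin{equation}
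\label{square}
\|(PI-IP^0)\xi\|^2\le3\,\|\xi\|\,\|(I^*PI-P^0)\xi\| .
\end{equation}
Finally, we move $I$ through the $l$th term of the series \eqref{Z} for $ZX$, one factor
at a time. The error is $\lesssim C_1^l\eta^\theta\|\xi\|_*$ with a fixed $C_1$, and it is
also $\lesssim\varrho^l\|\xi\|$. A suitable geometric mean of the two bounds is summable
in $l$ and gives the assertion.
\end{proof}

\begin{lemma}[Plateaus]
\label{lem:plateau}
In each regime, there is a bounded number $\phi_j$, independent of $n$ and $\eps$, with
$|\Phi_j(n,\eps)-\phi_j|\lesssim\eta^\theta$. At a simple point,
$2\re\phi_j=2\dot Q_{k_j}[m]$. For paired points, the sum of $2\re\phi_j$ over $k_j$ and
$\vi(k_j)$ equals
\[
2\dot Q_{k_j}[\bfm]\quad\text{in I and II},\qquad
\dot Q_{k_0}[\bfm]+\dot Q_{k_0}[d]+\dot Q_{-k_0}[d]\quad\text{in III}.
\]
\end{lemma}

\begin{proof}
By \eqref{apriori}, we may assume that $\eta$ is small.

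{\it Step 1: Localization at the ends.} Let $\vartheta$ be a Schwartz function with
$\vartheta(0)=1$ and Fourier support in $[-\frac12,\frac12]$. For $\Lambda\ge1$, let
$\vartheta_h:=\vartheta(\eps(x-h)/\Lambda)$. For both $h=0$ and $h=n$, we have
$|1-\vartheta_0-\vartheta_n|\lesssim(\frac1\Lambda+\frac\Lambda{n\eps})\jb{\eps(x-h)}$.
Since $\vartheta_h$ commutes with $P$, Lemma \ref{lem:hankel} gives
\begin{equation}
\label{ends}
\Phi_j=\sum_{h=0,n}\tr(ZXw_\eps\vartheta_h)+O\Big(\frac1\Lambda+\frac\Lambda{n\eps}\Big).
\end{equation}
The operator $\vartheta_h$ shifts momenta by at most $\eps/2$. Hence
$w_\eps\vartheta_h=\iota\,w\vartheta(\mathsf x/\Lambda)\,\iota^*$, and
\[
w\vartheta(\mathsf x/\Lambda)=\int_\R\dd y\,\vartheta(y/\Lambda)\,
(\tilde w\e^{\ii qy},\,\cdot\,)\,w\e^{\ii qy},
\]
where $\tilde w$ is a cutoff to $|q|\le3$ which equals $1$ on $|q|\le\frac52$. Since
$\|w\e^{\ii qy}\|_*\lesssim\jb y$, Lemma \ref{lem:local} implies
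\begin{equation}
\label{model}
\tr(ZXw_\eps\vartheta_h)=\tr\big([Z^0X^0]_{11}\,w\vartheta(\mathsf x/\Lambda)\big)
+O(\Lambda^2\eta^\theta),
\end{equation}
where $[\,\cdot\,]_{11}$ is the first diagonal block.

{\it Step 2: The far end in the regime III.} Since $\tilde f=1_\mF\tilde f$, we have
$(1-P^0)X^0[\xi,0]=[\xi',0]$ with $\xi':=\Pi f^0\xi$. The vector
$[\zeta_1,\zeta_2]:=Z^0[\xi',0]$ lies in the range of $P^0$ and solves
$P^0\mA^0[\zeta_1-\xi',\zeta_2]=0$. The second row of this equation determines $\zeta_2$
pointwise on $\mF^0$, and $\zeta_2=0$ elsewhere. The first row then becomes
$\Pi^\perp d^0(\zeta_1-\xi')=0$. Hence $[Z^0X^0]_{11}$ is the operator $Z^0X^0$ of the
one-block model with $P^0=\Pi^\perp$, $\mA^0=d^0$, and $X^0=f^0$. In that model, $Z^0$ is
given by the first formula in \eqref{Z}, the inverse existing since $\re\sigma_3d^0>0$.

{\it Step 3: Mellin transform.} We may now assume that $P^0$ is $\Pi$ or $\Pi^\perp$. Then
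$(1-P^0)X^0wP^0$ is a Hankel operator with a Schwartz kernel. So the factor
$\vartheta(\mathsf x/\Lambda)$ in \eqref{model} can be dropped at the cost of
$O(1/\Lambda)$. With $\Lambda:=\eta^{-\theta/3}$, we obtain the estimate of the lemma for
$\phi_j:=\sum_h\tr([Z^0X^0]_{11}w)$.

To compute this trace, we write $q=\pm\e^{v}$ and take the Fourier transform in $v$, with
the dual variable $y$. This identifies $L^2(\R)$ with $L^2(\R;\C^2)$. The boundary values
of $(q+\ii0)^{-1/2+\ii y}$ show that $\Pi$ becomes the projection $\pi_y$ onto the vector
$[1,-\ii\e^{-\pi y}]$. Thus, if $\mA^0$ takes the values $A_\pm$, then
\[
\pi_y\mA^0\pi_y=A_t\,\pi_y,\qquad t:=\frac1{1+\e^{-2\pi y}},\qquad
\frac{\dd y}{2\pi}=\frac{\dd t}{4\pi^2t(1-t)} .
\]
Moreover, $\pi_y\mA^0(1-\pi_y)$ is a Schwartz function of $y$, and hence so is the
multiplier of $Z^0X^0$. Therefore $Z^0X^0w$ is of trace class. By the normalization of
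$w$, the trace of each diagonal block is the integral over $\frac{\dd y}{2\pi}$ of the
trace of its multiplier. For $P^0=\Pi$, the relation $\dot\mA^0=\mA^0X^0+X^{0*}\mA^0$ gives
\begin{align*}
2\re\tr(Z^0X^0)(y)&=2\re\big(\tr A_t^{-1}(\mA^0X^0)_t-\tr X^0_t\big)\\
&=\tr A_t^{-1}\dot A_t-t\tr A_+^{-1}\dot A_+-(1-t)\tr A_-^{-1}\dot A_- .
\end{align*}
By \eqref{Q}, $2\re\tr(Z^0X^0w)=\dot Q$ for the jump of $\mA^0$. For $P^0=\Pi^\perp$, the
variable $t$ is replaced by $1-t$, and the result is the same.

Finally, the models at $k_j$ and $\vi(k_j)$ differ by the exchange of the two blocks. So
their first diagonal blocks add up to the full trace. Summing over the two ends gives the
stated values.
\end{proof}

\begin{lemma}[Crossovers]
\label{lem:cross}
As $n\to\infty$, $\Phi_j(n,\eps)$ converges if (a) $n\eps$, (b) $n\eps^2$, or (c) $\eps$
is kept fixed. Moreover, $\tr(ZX\chi)$ converges.
\end{lemma}

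\begin{proof}
In (a) and (b), we let $\ell\to\infty$ slowly and show that $I^*PI$ tends strongly to a
projection $P^0$ which commutes with $\sigma_3$. By \eqref{square} and \eqref{Z}, we then
have $ZXI-IZ^0X^0\to0$ strongly. Since $w\vartheta(\mathsf x/\Lambda)$ is of trace class,
$\tr(ZXw_\eps\vartheta_h)$ converges for every $\Lambda$.

(a) Let $n\eps=\tau$ and $h=0$. For $h'=n$, both phases in \eqref{phases} tend to $\tau q$,
so that $P^0=1_{0<\mathsf x<\tau}$. Since $\|P(1-\vartheta_0)\|\lesssim\tau/\Lambda$, Lemma
\ref{lem:hankel} gives $\Phi_j=\tr(ZXw_\eps\vartheta_0)+O(\tau/\Lambda)$. As $\Lambda$ is
arbitrary, $\Phi_j$ is a Cauchy sequence.

(b) Let $n\eps^2=\tau$. For $h=h'=n$, the phase $\Theta_2$ tends to
$\Theta:=\tau\vi''(k_j)q^2/2$. All other phases are treated as in Lemma \ref{lem:local}.
Thus $P^0=\Pi$ for $h=0$, and $P^0=\Pi^\perp\oplus\e^{\ii\Theta}\Pi^\perp\e^{-\ii\Theta}$
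for $h=n$, without the second block if $k_j$ is simple. We conclude by \eqref{ends}.

(c) The following argument applies to $w_\eps$ and to $\chi$. The trace class operator
$Y_0$ does not depend on $n$, and $R$ converges strongly. So $\tr(ZY_0)=\tr(R\mA Y_0)$
converges.

If $\lambda=0$, then $\mA$ and $X$ commute with $\e^{2\ii k}$, and even with $\e^{\ii k}$
if $g\equiv0$. After a translation by $n$, the same argument applies to $\tr(ZY_n)$.

If $\lambda\ne0$, then $\e^{-\ii nk}Y_n\e^{\ii nk}$ converges in trace norm by Lemma
\ref{lem:hankel}. It remains to show that $\e^{-\ii nk}Z\e^{\ii nk}$ converges weakly. On
$L^2(\T;\C^2)\oplus L^2(\mD;\C^2)$, let
\[
I_n[F_1,F_2]:=\e^{\ii nk}F_1+U\e^{\ii nk}F_2,\qquad P^0:=\Pi_0^\perp\oplus1_\mF .
\]
We have $KI_n=I_nK^0$, where $K^0$ now multiplies by $\bfm-\sigma_3$ on $\mD$ and by
$m-\sigma_3$ elsewhere. Let $F_2$ be smooth with a small support around
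$k\in\mD\setminus\Sigma$. By nonstationary phase, $U\e^{\ii nk}F_2$ is concentrated, up to
$o(1)$ in norm, on the sites $x$ with $x/n$ close to $1/\vi'(k)$. This number lies in
$(0,1)$ for $k\in\mF$, and in $(1,\infty)$ otherwise. By linearity and density,
$PI_n-I_nP^0\to0$ strongly, and $\e^{-\ii nk}I_n[F_1,F_2]\to F_1$ weakly. Now \eqref{Z}
gives $ZI_n-I_nZ^0\to0$ strongly. Hence $\e^{-\ii nk}Z\e^{\ii nk}\to[Z^0]_{11}$ weakly.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:det}]
Let $\phi_j(n,\eps)$ be the constant of Lemma \ref{lem:plateau} for the regime containing
$(n,\eps)$, and let $\phi_j(n,\eps):=0$ for $\eps<1/n$. Up to additive constants, the
regimes I, II, and III have the lengths $\log n$, $\frac12\log n$, and $\frac12\log n$ in
the measure $\dd\eps/\eps$. For $0<|c|<1$, the pair $\pm k_0$ thus contributes
\[
\Big(\tfrac32\dot Q_{k_0}[\bfm]+\tfrac12\dot Q_{k_0}[d]+\tfrac12\dot Q_{-k_0}[d]\Big)\log n ,
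\]
and $\pm k_*$ contribute nothing because $m$ is continuous there. Comparing with
\eqref{alpha}, we find in all cases that
\[
2\re\sum_j\int_0^{\eps_0}\frac{\dd\eps}\eps\,\phi_j(n,\eps)-2\dot\alpha\log n
\]
is bounded in $s$ and independent of $n\ge\eps_0^{-2}$.

Let $[\tau]:=\min(\tau,1/\tau)$. By \eqref{apriori} and Lemma \ref{lem:plateau},
\[
|\Phi_j(n,\eps)-\phi_j(n,\eps)|\lesssim[n\eps]^\theta+[n\eps^2]^\theta+\eps^\theta .
\]
We split $\int_0^{\eps_0}\frac{\dd\eps}\eps(\Phi_j-\phi_j)$ at $\eps=n^{-3/4}$ and
$\eps=n^{-1/4}$. On the three pieces, we use the variables $\tau=n\eps$, $\tau=n\eps^2$,
and $\tau=\eps$, respectively. On each piece, the integrand is $\lesssim[\tau]^{\theta/2}$,
which is integrable for $\dd\tau/\tau$, and it converges pointwise by Lemma
\ref{lem:cross}. Hence the integral is uniformly bounded and converges.

By \eqref{scales} and Lemma \ref{lem:diff}, the $s$-derivative of the sequence in
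Proposition \ref{prop:det} is therefore uniformly bounded and converges for every $s$.
Integration over $s\in[0,1]$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} Araki H 1971 On quasifree states of CAR and Bogoliubov automorphisms
{\it Publ. RIMS Kyoto Univ.} {\bf 6} 385--442

\bibitem{A07} Aschbacher W H 2007 On the emptiness formation probability in quasi-free
states {\it Contemp. Math.} {\bf 447} 1--16

\bibitem{A10} Aschbacher W H 2010 A remark on the subleading order in the asymptotics of
the nonequilibrium emptiness formation probability {\it Confluentes Math.} {\bf 2}
293--311 (arXiv:1009.1584)

\bibitem{A11} Aschbacher W H 2011 Broken translation invariance in quasifree fermionic
correlations out of equilibrium {\it J. Funct. Anal.} {\bf 260} 3429--56
(arXiv:1103.4512)

\bibitem{AP} Aschbacher W H and Pillet C A 2003 Non-equilibrium steady states of the XY
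chain {\it J. Stat. Phys.} {\bf 112} 1153--75

\bibitem{BEV} Basor E, Ehrhardt T, and Virtanen J A 2025 Asymptotics of block Toeplitz
determinants with piecewise continuous symbols {\it Comm. Pure Appl. Math.} {\bf 78}
(arXiv:2307.00825)

\bibitem{BTC} Bertini B, Tartaglia E, and Calabrese P 2018 Entanglement and diagonal
entropies after a quench with no pair structure {\it J. Stat. Mech.} 063104

\bibitem{BM} Bollmann L and M\"uller P 2023 The Widom-Sobolev formula for discontinuous
matrix-valued symbols (arXiv:2311.06036)

\bibitem{DZ} Deift P and Zhou X 1993 A steepest descent method for oscillatory
Riemann-Hilbert problems. Asymptotics for the MKdV equation {\it Ann. of Math.}
{\bf 137} 295--368

\bibitem{FG1} Fraenkel S and Goldstein M 2021 Entanglement measures in a nonequilibrium
steady state: exact results in one dimension (arXiv:2105.00740)

\bibitem{FG2} Fraenkel S and Goldstein M 2024 Extensive long-range entanglement at finite
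temperatures from a nonequilibrium bias (arXiv:2404.10822)

\bibitem{FA} Franchini F and Abanov A G 2005 Asymptotics of Toeplitz determinants and the
emptiness formation probability for the XY spin chain {\it J. Phys. A: Math. Gen.}
{\bf 38} 5069--95

\bibitem{LSM} Lieb E, Schultz T, and Mattis D 1961 Two soluble models of an
antiferromagnetic chain {\it Ann. Physics} {\bf 16} 407--66

\bibitem{R} Ruelle D 2000 Natural nonequilibrium states in quantum statistical mechanics
{\it J. Stat. Phys.} {\bf 98} 57--75

\bibitem{STN} Shiroishi M, Takahashi M, and Nishiyama Y 2001 Emptiness formation
probability for the one-dimensional isotropic XY model {\it J. Phys. Soc. Jap.} {\bf 70}
3535--43

\bibitem{S} Stein E M 1957 Note on singular integrals {\it Proc. Amer. Math. Soc.}
{\bf 8} 250--4

\bibitem{W74} Widom H 1974 Asymptotic behavior of block Toeplitz matrices and determinants
{\it Adv. Math.} {\bf 13} 284--322

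\bibitem{W82} Widom H 1982 On a class of integral operators with discontinuous symbol
{\it Toeplitz centennial (Tel Aviv, 1981)} (Basel: Birkh\"auser) 477--500

\bibitem{Y} Yafaev D R 1992 {\it Mathematical scattering theory: general theory}
(Providence, RI: AMS)

\end{thebibliography}
\end{document}
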